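\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BC{\mathbb{C}}
\newcommand\BT{\mathbb{T}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cA{\mathscr{A}}
\newcommand\cH{\mathscr{H}}
\newcommand\cM{\mathscr{M}}
\newcommand\cR{\mathscr{R}}
\newcommand\cU{\mathscr{U}}
\newcommand\cX{\mathscr{X}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fe{\mathfrak{e}}
\newcommand\bc{\mathbf{c}}
\newcommand\One{\mathbf{1}}
\newcommand\al{\alpha}
\newcommand\av{\alpha^\vee}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\vep{\varepsilon}
\newcommand\la{\lambda}
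\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\si{\sigma}
\newcommand\wt{\widetilde}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\pr{\operatorname{pr}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}

\begin{document}

\title{$L^p$ spherical multipliers on affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p$ in $[1,\infty)\setminus\{2\}$, we identify the $L^p$ spherical multipliers on regular affine
buildings of any rank with a class of $L^p$ Fourier multipliers on a torus. The two norms agree up to
the factor $|W|^{\max(1/p,1/p')}$, where $W$ is the finite Weyl group. This bound is sharp, and is new
even for homogeneous trees.
\end{abstract}

\maketitle

\section{Introduction}

An affine building $\cX$ is a union of copies of a Euclidean space $E$, each tiled by the chambers of
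an affine reflection group. We assume that $\cX$ is locally finite, thick and regular. It may be
reducible, and no group is required to act on it. Homogeneous trees, their products and the
Bruhat--Tits buildings of semisimple $p$-adic groups are examples.

Let $V$ be the set of good vertices of $\cX$, with the counting measure, and $W$ the finite Weyl
group. The relative position of two points $x$ and $y$ of $V$ is a dominant element $\si(x,y)$ of a
lattice $\La$ in $E$. A function $k$ on the set $\La^+$ of dominant elements acts on finitely
supported functions by
$$
f*k(x)=\sum_{y\in V}f(y)\,k\big(\si(y,x)\big).
$$
We write $Cv_p(V)$ for the space of those $k$ for which this operator is bounded on $L^p(V)$, with
the operator norm. Similarly, $Cv_p(\La)$ is the space of convolutors of $L^p(\La)$, and $\cM_p(\BT)$
is its isometric image under the Fourier transformation, $\BT$ being the torus dual to $\La$.

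Set $\de(p)=|1/p-1/2|$. On a homogeneous tree the spherical transform $\wt k$ of an element of
$Cv_p(V)$ is holomorphic in a strip of half-width $\de(p)$, just as in the theorem of J.L.~Clerc and
E.M.~Stein \cite{CSt} for symmetric spaces. M.~Cowling, S.~Meda and A.G.~Setti \cite{CMS} showed that
its boundary value $\wt k_{\de(p)}$ lies in $\cM_p(\BT)$. D.~Celotto, Meda and B.~Wr\'obel \cite{CMW}
proved the converse, by extending a transference argument of A.D.~Ionescu \cite{I}. Their proof uses
the isometry group of the tree, and the constant that it yields is unbounded as $p$ tends to $2$.
Related sufficient conditions are known on symmetric spaces of rank one and on their products
\cite{W,MW}. On buildings of higher rank there are bounds for Hecke operators \cite{K} and a radial
Kunze--Stein phenomenon \cite{Paw}, but we know of no earlier description of $Cv_p(V)$.

In higher rank the strip becomes a tube. Denote by $\cH_p$ the space of $W$-invariant holomorphic
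functions $m$ on this tube whose distinguished boundary value $m_{\de(p)}$ is in $\cM_p(\BT)$; see
Section~\ref{s:back} for precise definitions. In types $\wt A_1$ and $\wt C_n$ there may be two
choices of $V$. At least one of them is \emph{standard}, in the sense of Section~\ref{s:back}, and in
all other types $V$ is always standard. Our main result is the following.

\begin{theorem*}
Suppose that $V$ is standard and that $p$ is in $[1,\infty)\setminus\{2\}$. Then the spherical
transformation is a bijection from $Cv_p(V)$ onto $\cH_p$, and
$$
\norm{\wt k_{\de(p)}}{\cM_p(\BT)}\leq\norm{k}{Cv_p(V)}
\leq|W|^{\max(1/p,1/p')}\,\norm{\wt k_{\de(p)}}{\cM_p(\BT)}.
$$
If $\cX$ is a product of any number of trivalent trees, then both constants are optimal for every
such $p$. For every $\cX$, the optimal constant on the right tends to $|W|^{1/2}$ as $p$ tends to $2$.
\end{theorem*}

\noindent
In particular, the norm equivalence of \cite{CMW} holds with constants $1$ and $2$, for all $p$ and
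all degrees. Note that the optimal constant jumps at $p=2$, where it equals $1$ by the Plancherel
theorem. We shall in fact show that, for every $V$, the optimal constant is the operator norm of a
normalised Radon transform. When $V$ is not standard, we find exactly the exponents for which the
characterisation remains valid with equivalent norms.

The normalised Radon transform $\cU$ turns $f\mapsto f*k$ into a convolution on $\La$. Its behaviour
on $L^2$ is classical in spirit: see \cite{H} for symmetric spaces and \cite{BDM} for trees. The main
point of our proof is that $\cU$ is bounded \emph{from below} on $L^p$, with constant $1$. This is a
consequence of an inversion formula that recovers $f(x)$ from a small part of the horocycles through
$x$. The formula was suggested by the orthogonality relations for nonsymmetric Macdonald polynomials
and their interpretation on $p$-adic groups, due to B.~Ion \cite{Ion}. We prove it geometrically,
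by means of a disintegration of harmonic measure of the kind studied by B.~R\'emy and B.~Trojan
\cite{RT}. The kernels that establish sharpness are akin to the wave kernels of \cite{ART}.

Section~\ref{s:back} collects notation and two preliminary lemmas. The inversion formula is proved in
Section~\ref{s:inv}, and is used in Section~\ref{s:radon} to estimate $\cU$. The multiplier theorem is
the subject of Section~\ref{s:mult}.

The letter $C$ stands for a positive constant whose value may change from line to line.

\section{Background and preliminary results}\label{s:back}

Our reference for spherical analysis on buildings is J.~Parkinson's paper \cite{P2}; see also
\cite{M,P1}. It treats irreducible buildings, and the formulae for a reducible building are the
products of those for its factors. For the geometry we refer to \cite{R,We}. We use the complete
system of apartments.

Place the origin of $E$ at a special vertex. The walls are then the hyperplanes $\ip{\cdot}{\al}=l$,
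with $l$ in $\BZ$ and $\al$ in a reduced root system $\Phi$. A panel in such a wall lies in $q_\al+1$
chambers of $\cX$ if $l$ is even, and in $q'_\al+1$ chambers if $l$ is odd. These parameters are
$W$-invariant and at least $2$. They are equal, except possibly for the long roots of factors of type
$\wt A_1$ or $\wt C_n$. Set
$$
\La=\{\la\in E:\ \ip{\la}{\al}\text{ is an integer for all }\al,\text{ and is even if }q_\al\neq q'_\al\}.
$$
A \emph{chart} is a type rotating isomorphism from $E$ onto an apartment, and $V$ is the union of the
images of $\La$ under all charts. In \cite{P2} the objects $\Phi$, $\La$ and $V$ are called $R_1$, $P$
and $V_P$. We say that $V$ is \emph{standard} if $q_\al\geq q'_\al$ for all $\al$. Moving the origin to
a special vertex of the other type interchanges unequal parameters, so that a standard choice always
exists.

Let $\Phi^+$ be a positive system, $S$ the closed dominant cone, $\La^+=\La\cap S$, and $Q^+$ the
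monoid generated by the positive coroots $\av$. Let $w_0$ be the longest element of $W$, and
$\la^*=-w_0\la$. We write $\la\to\infty$, or say that $\la$ is \emph{large}, when $\ip{\la}{\al}$ tends
to infinity, or is large, for every simple root $\al$. Define
$$
s_\al=(q_\al q'_\al)^{1/2},\quad t_\al=(q'_\al/q_\al)^{1/2},\quad
\chi(\la)=\prod_{\al\in\Phi^+}s_\al^{\ip{\la}{\al}},\quad
\kappa=\sum_{w\in W}\ \prod_{\al\in\Phi^+,\,w\al\notin\Phi^+}q_\al^{-1}.
$$
Then $\chi(\la^*)=\chi(\la)$, and $\chi(\av)=s_\al^2$ when $\al$ is simple.

Denote by $\Om$ the set of chambers at infinity. For $x$ in $V$ and $\om$ in $\Om$, the sector based at
$x$ in the class $\om$ is the image of a map $\iota_{x,\om}:S\to\cX$, which is the restriction of a
chart. Its chamber at $x$ is the \emph{initial chamber of $\om$ at $x$}. We shall use the following
known facts.

\begin{enumerate}
\item[(B1)] Given $x$, the point $\iota_{x,\om}(v)$ determines $v$ and the restriction of
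$\iota_{x,\om}$ to $S\cap(v-S)$. We write $\si(x,y)=\la$, or $y\in V_\la(x)$, if
$y=\iota_{x,\om}(\la)$ for some $\om$. Then $\si(y,x)=\la^*$. The cardinality $N_\la$ of $V_\la(x)$ is
comparable to $\chi(\la)$, and equals $\kappa\chi(\la)$ if $\la$ is interior to $S$.

\item[(B2)] If the initial chambers of $\om$ and $\om'$ at $x$ are opposite, then $\iota_{x,\om}$
extends to a chart $\iota$ such that $\iota(w_0v)=\iota_{x,\om'}(v)$ for $v$ in $S$ (see \cite{Par}).
Among the chambers containing $x$, the proportion of those opposite to a given one is $1/\kappa$.

\item[(B3)] There is an element $h(x,y;\om)$ of $\La$ such that
$$
\iota_{x,\om}(\la)=\iota_{y,\om}\big(\la-h(x,y;\om)\big)
$$
for $\la$ large; how large depends only on $\si(x,y)$. We have $h(x,z;\om)=h(x,y;\om)+h(y,z;\om)$,
$|h(x,y;\om)|\leq|\si(x,y)|$ and $\si(x,y)-h(x,y;\om)\in Q^+$. If a chart $\iota$ extends
$\iota_{x,\om}$, then $h(x,\iota(\mu);\om)=\mu$ for all $\mu$ in $\La$.

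\item[(B4)] The harmonic measure $\nu_x$ is the probability measure on $\Om$ under which
$\iota_{x,\om}(\la)$ is uniformly distributed on $V_\la(x)$ for each $\la$ in $\La^+$. It satisfies
$\wrt\nu_y(\om)=\chi(h(x,y;\om))\wrt\nu_x(\om)$.
\end{enumerate}

\noindent
For a homomorphism $u:\La\to\BC^\times$, the spherical function $\phi_u$ is given by
\begin{equation}\label{f:phi}
\begin{aligned}
\phi_u(\la)&=\int_\Om(u\chi^{1/2})\big(h(x,y;\om)\big)\wrt\nu_x(\om)
=\frac1{N_\la}\sum_{z\in V_\la(x)}(u\chi^{1/2})\big(h(x,z;\om')\big)\\
&=\kappa^{-1}\chi^{-1/2}(\la)\sum_{w\in W}\bc(wu)\,(wu)(\la).
\end{aligned}
\end{equation}
Here $x\in V$, $y\in V_\la(x)$ and $\om'\in\Om$ are arbitrary. The last expression is Macdonald's
formula, in which
$$
\bc(u)=\prod_{\al\in\Phi^+}\frac{\big(1-s_\al^{-1}u(-\av)\big)\big(1+t_\al u(-\av)\big)}{1-u(-2\av)}.
$$
Thus $\phi_u(\la)=\sum_\mu b(\la,\mu)\,u(\mu)$, where $b(\la,\mu)$ is nonnegative, is $W$-invariant in
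$\mu$, and vanishes unless $\la-\mu$ is in $Q^+$. Moreover $b(\la^*,\mu^*)=b(\la,\mu)$. The torus $\BT$
consists of the unitary $u$, and carries its Haar probability measure. If $V$ is standard, then the
Plancherel theorem gives
\begin{equation}\label{f:planch}
\kappa\int_\BT\phi_u(\la)\,|\bc(u)|^{-2}\wrt u=|W|\,\One_{\{0\}}(\la).
\end{equation}

Fix a vertex $o$ in $V$, and identify a function $k$ on $\La^+$ with the \emph{radial} function
$k(\si(o,\cdot))$ on $V$. Its Abel transform and its spherical transform are
\begin{equation}\label{f:abel}
\begin{aligned}
\cA k(\mu)&=\chi^{1/2}(\mu)\sum_{y:\,h(x,y;\om)=\mu}k\big(\si(x,y)\big)
=\sum_{\la\in\La^+}N_\la\,k(\la)\,b(\la,\mu),\\
\wt k(u)&=\sum_{\la\in\La^+}N_\la\,k(\la)\,\phi_u(\la)=\sum_{\mu\in\La}\cA k(\mu)\,u(\mu).
\end{aligned}
\end{equation}
The finitely supported radial functions form a convolution algebra. The Satake isomorphism asserts
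that $\cA$ maps it bijectively onto the finitely supported $W$-invariant functions on $\La$.

The tube associated with $p\neq2$ is the set of all $u$ such that $\log|u|$ is interior to the convex
hull of the $W$-orbit of $\de(p)\log\chi$. A holomorphic function $m$ on it has a Laurent expansion
$\sum_\mu a(\mu)u(\mu)$. Its boundary value $m_{\de(p)}=m(\chi^{\de(p)}\,\cdot)$ is the Fourier
transform of $\chi^{\de(p)}a$. Conversely, if $a$ is $W$-invariant and $\chi^{\de(p)}a$ is bounded,
then the series converges locally uniformly in the tube. Hence \emph{$\cH_p$ corresponds to the
$W$-invariant functions $a$ such that $\chi^{\de(p)}a$ is in $Cv_p(\La)$}, and
$$
\norm{\wt k_{\de(p)}}{\cM_p(\BT)}=\norm{\chi^{\de(p)}\cA k}{Cv_p(\La)}.
$$

\begin{lemma}\label{l:phi}
For each positive $\vep$ there is a constant $C$ such that
$\phi_1\leq\phi_{\chi^\vep}\leq C\chi^{\vep-1/2}$ on $\La^+$. If $1\leq r<2$, then $\phi_1$ is in
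$L^{r'}(V)$, and $\cA$ is bounded from the radial functions in $L^r(V)$ to $L^1(\La)$.
\end{lemma}

\begin{proof}
The mean of $\chi^\vep(w\mu)$ over $W$ is at least its geometric mean, which is $1$. This gives the
first inequality. The second follows from Macdonald's formula, for $\bc(w\chi^\vep)$ is finite and
$\chi(w\la)\leq\chi(\la)$ on $\La^+$. Since $N_\la\leq C\chi(\la)$, a small $\vep$ shows that $\phi_1$
is in $L^{r'}(V)$. Finally, $\norm{\cA k}{1}\leq\sum_\la N_\la|k(\la)|\,\phi_1(\la)$.
\end{proof}

Expand $1/\bc(u^{-1})$ as a formal power series in the variables $z_\al=u(\av)$:
\begin{equation}\label{f:gamma}
\Gamma(u)=\prod_{\al\in\Phi^+}\frac{1-z_\al^2}{(1-z_\al/s_\al)(1+t_\al z_\al)}
=\sum_{\mu\in Q^+}\ga(\mu)\,u(\mu).
\end{equation}
Extend $\ga$ by zero to $\La$, and set $g=\chi^{1/2}\ga$. Note that $g(0)=1$.

\begin{lemma}\label{l:g}
The following hold:
\begin{enumerate}
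\item[(i)] $\chi(\av)\geq s_\al^2$ for every positive root $\al$, and $g$ is integer valued;
\item[(ii)] let $\al$ be simple, and set $d_l=q'_\al$ for odd $l$ and $d_l=q_\al$ for even $l>0$. If
$\mu\in\La$ and $\ip{\mu}{\al}=-n<0$, then
$$
\sum_{j=1}^n\frac{g(\mu+j\av)-g(\mu+(j-1)\av)}{d_1\cdots d_{j-1}}=0.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
A positive coroot $\av$ is obtained from a simple coroot by successive simple reflections, each of
which replaces a coroot $\eta$ by $\eta+l\beta^\vee$, with $\beta$ simple and $l=-\ip{\eta}{\beta}>0$.
Such a step multiplies $\chi^{1/2}$ by $s_\beta^l$. This is an integer, because either
$s_\beta=q_\beta$ or $l$ is even. Thus $\chi^{1/2}(\av)=n_\al s_\al$ for a positive integer $n_\al$.
Consequently the generating series of $g$ is
$$
\prod_{\al\in\Phi^+}\frac{1-n_\al^2q_\al q'_\al z_\al^2}{(1-n_\al z_\al)(1+n_\al q'_\al z_\al)},
$$
and (i) follows.

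To prove (ii), drop the subscript $\al$ from $s$, $t$ and $z$. Let $\ga_1$ be the coefficients of
$(1-z/s)\Gamma$, and $\ga_2$ those of the product in \eqref{f:gamma} with the factor of $\al$ omitted.
The numerator of the $j$th term equals $\chi^{1/2}(\mu)\,s^j\ga_1(\mu+j\av)$. The quotient
$s^{j-1}/(d_1\cdots d_{j-1})$ is $1$ for odd $j$, and $1/t$ for even $j$.

If $t=1$, then $\ga_1(\eta)=\ga_2(\eta)-\ga_2(\eta-\av)$. If $t\neq1$, then $n$ is even, and we group
the terms in pairs by means of the identity
$$
\ga_1(\eta)+t\,\ga_1(\eta-\av)=\ga_2(\eta)-\ga_2(\eta-2\av).
$$
In both cases the sum telescopes to a multiple of $\ga_2(\mu+n\av)-\ga_2(\mu)$. The reflection in $\al$
permutes the other positive roots, so it preserves $\ga_2$. It also maps $\mu$ to $\mu+n\av$. Hence the
sum vanishes.
\end{proof}

\section{A local inversion formula}\label{s:inv}

Fix a simple root $\al$, and set $S_l=\{v\in S:\ip{v}{\al}\leq l\}$. Declare $\om$ and $\om'$
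equivalent if $\iota_{x,\om}=\iota_{x,\om'}$ on $S_0$. This relation does not depend on $x$, and its
classes are panels at infinity. To each class $\pi$ there correspond Tits' \emph{panel tree} $T_\pi$,
with edges of length $1$, and a map $\pr:\cX\to T_\pi$ with the following properties (see
\cite[Ch.~10]{R}, \cite[Ch.~11]{We} or \cite{RT}).

\begin{enumerate}
\item[(T1)] Two points have the same image if and only if the sector panels of direction $\pi$ based
at them contain a common sector panel.
\item[(T2)] The set $\pi$ is identified with the set of ends of $T_\pi$. If $\om\in\pi$, then
$\pr\iota_{x,\om}(v)$ is the point of the ray $[\pr x,\om)$ at distance $\ip{v}{\al}$ from $\pr x$.
\item[(T3)] If $\om\in\pi$ and $\fe$ is a panel of $S$ in a wall $\ip{\cdot}{\al}=l$, then $\pr$ maps
the chambers containing $\iota_{x,\om}(\fe)$ bijectively onto the edges at the vertex
$\pr\iota_{x,\om}(\fe)$.
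\end{enumerate}

\noindent
Let $d_l$ be as in Lemma~\ref{l:g}, and put $d_0=q_\al+1$. A ray from $\pr x$ whose first $l$ edges are
given may then be continued in $d_l$ ways. The next lemma is a form of the disintegration formula of
\cite{RT}. We include a proof.

\begin{lemma}\label{l:dis}
Suppose that $\om$ has law $\nu_x$, and let $\pi$ be its class. Conditionally on $\pi$ and on the first
$l$ edges of $[\pr x,\om)$, the next edge is uniformly distributed among the $d_l$ possible ones.
\end{lemma}

\begin{proof}
Regard $\iota=\iota_{x,\om}$ as a random map. We make two observations.

First, for each chamber $\fd$ of $S$, the chamber $\iota(\fd)$ is uniformly distributed on its set of
values. Indeed, choose $\la$ in $\La^+$ so large that $\fd\subset\la-S$. Then $\fd$ lies on a minimal
gallery from the chamber of $S$ at $0$ to the chamber of $\la-S$ at $\la$. The points of $V_\la(x)$
correspond bijectively to the galleries of this type that start at a chamber containing $x$. By
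regularity, all initial segments of a given length have equally many continuations. The claim follows
from (B4), since $\iota(\fd)$ determines the initial segment ending there.

Second, knowing $\iota|_{S_l}$ is the same as knowing $\pi$ and the first $l$ edges of the ray. One
implication is clear from (T2). Conversely, suppose that $\om$ and $\om'$ have the same class and the
same first $l$ edges. Take $v$ in $S$ with $\ip{v}{\al}=l$. By (T1) and (T2), the images of $v+S_0$
under $\iota_{x,\om}$ and $\iota_{x,\om'}$ contain a common sector panel. By (B1), the two maps agree
on $S\cap(v'-S)$ for points $v'$ of $v+S_0$ arbitrarily far from the other walls of $S$. These sets
exhaust $S_l$.

Now fix a panel $\fe$ of $S$ in the wall $\ip{\cdot}{\al}=l$, and let $\fd$ be the chamber that contains
it on the side where $\ip{\cdot}{\al}>l$. Let $D$ be the set of chambers containing $\iota(\fe)$, with
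the one nearest to $x$ removed if $l>0$. It has $d_l$ elements. By (T3), once $\iota|_{S_l}$ is given,
$\iota(\fd)$ may take every value in $D$, and these values correspond to the possible next edges.

Let $\la$ be in $\La\cap S_0$. Conditionally on $\iota(\la+\fe)$, the chamber $\iota(\la+\fd)$ is
uniformly distributed on a set of at most $d_l$ elements, by the first observation. By (B1) it
determines $\iota(\fd)$, and $\iota(\la+\fe)$ determines $D$. All $d_l$ values of $\iota(\fd)$ remain
possible, because $\iota(\la+\fe)$ is a function of $\iota|_{S_l}$. Therefore $\iota(\fd)$ is uniformly
distributed on $D$, conditionally on $\iota(\la+\fe)$.

Let $\la$ run through the multiples of a lattice point in the relative interior of $S_0$. By (B1), the
$\si$-algebras generated by $\iota(\la+\fe)$ increase to the one generated by $\iota|_{S_l}$. The
martingale convergence theorem completes the proof.
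\end{proof}

For a chamber $\fc$ containing $x$, let $\Om_x(\fc)$ be the set of all $\om$ whose initial chamber at
$x$ is $\fc$. By the first observation above, $\nu_x(\Om_x(\fc))$ does not depend on $\fc$.

\begin{theorem}\label{t:inv}
Suppose that $x$ and $y$ are in $V$, and that $\fc$ is a chamber containing $x$. Then
$$
\frac1{\nu_x(\Om_x(\fc))}\int_{\Om_x(\fc)}g\big(h(x,y;\om)\big)\wrt\nu_x(\om)
=\begin{cases}1&\text{if }x=y\\0&\text{if }x\neq y.\end{cases}
$$
\end{theorem}

\begin{proof}
The case where $x=y$ is trivial. Assume that $\la=\si(x,y)\neq0$, and denote the left hand side by
$I(\fc)$.

Choose a sector based at $x$ that contains $y$, and a chamber $\fc_0$ opposite to its initial chamber.
By (B2) and (B3),
\begin{equation}\label{f:opp}
h(x,y;\om)=w_0\la\qquad\forall\om\in\Om_x(\fc_0).
\end{equation}
Since $\chi(w_0\la)<1$, this element is not in $Q^+$, and $I(\fc_0)=0$. The chambers containing $x$ are
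connected by galleries. So it suffices to show that $I(\fc)=I(\fc')$ whenever $\fc$ and $\fc'$ share a
panel through $x$. Such a panel corresponds to the wall of a simple root $\al$.

Fix a class $\pi$ relative to $\al$. Let $n$ be the distance from $\pr x$ to $\pr y$. For $\om$ in
$\pi$, let $j(\om)$ be the number of edges common to $[\pr x,\pr y]$ and $[\pr x,\om)$. We claim that
\begin{equation}\label{f:htree}
h(x,y;\om)=\mu+j(\om)\,\av\qquad\forall\om\in\pi,
\end{equation}
for some $\mu$ in $\La$ with $\ip{\mu}{\al}=-n$. Projecting the identity in (B3) to $T_\pi$ gives
$\ip{h(x,y;\om)}{\al}=2j(\om)-n$. Next, let $v$ be a unit vector in $S_0$. The geodesic ray from $x$
through $\iota_{x,\om}(v)$ is the same for all $\om$ in $\pi$. By (B3), $\ip{h(x,y;\om)}{v}$ is the
difference of the values at $x$ and $y$ of its Busemann function, so it does not depend on $\om$. As
$S_0$ spans the hyperplane orthogonal to $\al$, the claim follows.

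We compute the mean of $g(h(x,y;\om))$, conditionally on $\pi$ and on the first edge of
$[\pr x,\om)$. If that edge does not lie on $[\pr x,\pr y]$, then the mean is $g(\mu)$. If it does, then
by Lemma~\ref{l:dis} the event $j(\om)\geq j$ has conditional probability $(d_1\cdots d_{j-1})^{-1}$
for $1\leq j\leq n$. The mean is then
$$
g(\mu)+\sum_{j=1}^n\frac{g(\mu+j\av)-g(\mu+(j-1)\av)}{d_1\cdots d_{j-1}},
$$
which is again $g(\mu)$, by Lemma~\ref{l:g}~(ii).

The class $\pi$ meets $\Om_x(\fc)$ if and only if it meets $\Om_x(\fc')$. When it does, the two
intersections are obtained by prescribing two different first edges, by (T3). These edges have the
same conditional probability. Integration with respect to $\pi$ now yields $I(\fc)=I(\fc')$.
\end{proof}

\section{$L^p$ estimates for the Radon transform}\label{s:radon}

The space of horocycles is $\Xi=\Om\times\La$. We give it the measure $\kappa\,\chi(\mu)\wrt\nu_o(\om)$,
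with counting measure in the variable $\mu$. For finitely supported $f$ on $V$, define the Radon
transform and its normalised version by
$$
\begin{aligned}
\cR f(\om,\mu)&=\sum_{y:\,h(o,y;\om)=\mu}f(y),\\
\cU f(\om,\mu)&=\sum_{y\in V}g\big(h(o,y;\om)-\mu\big)\,f(y)=\sum_{\eta\in Q^+}g(\eta)\,\cR f(\om,\mu+\eta).
\end{aligned}
$$
Denote by $K_p$ the norm, possibly infinite, of $\cU$ as an operator from $L^p(V)$ to $L^p(\Xi)$.
Theorem~\ref{t:inv} says that
\begin{equation}\label{f:inv}
f(x)=\frac1{\nu_x(\Om_x(\fc))}\int_{\Om_x(\fc)}\cU f\big(\om,h(o,x;\om)\big)\wrt\nu_x(\om).
\end{equation}

\begin{lemma}\label{l:R}
If $p$ is in $[1,2)$, then $\cR$ is bounded from $L^p(V)$ to $L^p(\Xi)$.
\end{lemma}

\begin{proof}
Write $\de$ for $\de(p)$, fix $\vep$ in $(0,\de)$, and let $\psi$ be the radial function
$\chi^{-1/p}$. By Lemma~\ref{l:phi},
$$
b(\la,\mu)\leq\chi^{-\vep}(\mu)\,\phi_{\chi^\vep}(\la)\leq C\chi^{-1/2}(\la)\,\chi^\vep(\la-\mu).
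$$
Only $\la$ in $\mu+Q^+$ contribute to \eqref{f:abel}, whence
$$
\cR\psi(\om,\mu)=\chi^{-1/2}(\mu)\,\cA\psi(\mu)
\leq C\chi^{-1/p}(\mu)\sum_{\eta\in Q^+}\chi^{\vep-\de}(\eta)\leq C\chi^{-1/p}(\mu).
$$
H\"older's inequality gives $|\cR f|^p\leq(\cR\psi)^{p-1}\,\cR(|f|^p\psi^{1-p})$. Therefore
$$
\norm{\cR f}{p}^p\leq C\sum_{y\in V}|f(y)|^p\,\psi(y)^{1-p}\int_\Om\chi^{1/p}\big(h(o,y;\om)\big)\wrt\nu_o(\om).
$$
The integral equals $\phi_{\chi^\de}(\si(o,y))$, which is at most $C\psi(y)^{p-1}$ by
Lemma~\ref{l:phi}.
\end{proof}

\begin{theorem}\label{t:U}
Suppose that $p$ is in $[1,2)$. The following hold:
\begin{enumerate}
\item[(i)] $\norm{f}{p}\leq\norm{\cU f}{p}$ for every finitely supported $f$;
\item[(ii)] $K_p^p\geq\kappa\sum_\mu\chi^{-1}(\mu)\,|g(\mu)|^p$, with equality if $p=1$;
\item[(iii)] $K_p$ is finite if and only if
\begin{equation}\label{f:cond}
(q'_\al)^{p-1}<q_\al\qquad\forall\al\in\Phi;
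\end{equation}
\item[(iv)] if $V$ is standard, then $K_p\leq K_1^{2/p-1}\,|W|^{1/p'}\leq|W|^{1/p}$, and $K_p$ tends to
$|W|^{1/2}$ as $p$ tends to $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\om_0$ in $\Om$. For $x$ in $V$, let $O_x$ be the set of all $\om$ whose initial chamber at $x$ is
opposite to that of $\om_0$, and put
$$
\Xi_x=\big\{\big(\om,h(o,x;\om)\big):\om\in O_x\big\}.
$$
By (B4) and (B2), $\Xi_x$ has measure $\kappa\,\nu_x(O_x)=1$. Since $O_x$ is a union of sets
$\Om_x(\fc)$, formula \eqref{f:inv} shows that $f(x)$ is the integral of $\cU f$ over $\Xi_x$.

The sets $\Xi_x$ are pairwise disjoint. Indeed, suppose that $\om\in O_x\cap O_y$ and
$h(x,y;\om)=0$. For large $\la$ the points $\iota_{x,\om}(\la)$ and $\iota_{y,\om}(\la)$ coincide; call
this point $z$. By (B2), both $x$ and $y$ are equal to $\iota_{z,\om_0}(\la^*)$. Hence, by Jensen's
inequality,
$$
\sum_{x\in V}|f(x)|^p\leq\sum_{x\in V}\int_{\Xi_x}|\cU f|^p\leq\norm{\cU f}{p}^p,
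$$
which is (i).

By (B4), $\norm{\cU\One_{\{y\}}}{p}^p=\kappa\sum_\mu\chi^{-1}(\mu)|g(\mu)|^p$ for every $y$. This proves
(ii).

Write $\de$ for $\de(p)$. Condition \eqref{f:cond} is equivalent to $t_\al<s_\al^{2\de}$ for all $\al$.
If it holds, then $t_\al\chi^{-\de}(\av)<1$ for every positive root, by Lemma~\ref{l:g}~(i). So
$\chi^{-\de}\ga$ is summable, by \eqref{f:gamma}. Minkowski's inequality gives
\begin{equation}\label{f:UR}
\norm{\cU f}{p}\leq\sum_\eta|g(\eta)|\,\chi^{-1/p}(\eta)\,\norm{\cR f}{p}
=\norm{\chi^{-\de}\ga}{1}\,\norm{\cR f}{p},
\end{equation}
and $K_p$ is finite by Lemma~\ref{l:R}. If \eqref{f:cond} fails, then $t_\al\geq s_\al^{2\de}>1$ for
some simple root $\al$. The numbers $\ga(j\av)$ are the Taylor coefficients of the factor of $\al$ in
\eqref{f:gamma}, which has a simple pole at $-1/t_\al$. So $|\ga(j\av)|$ is comparable to $t_\al^j$ for
large $j$. The terms of the series in (ii) are $|\chi^{-\de}\ga|^p$, and they do not tend to zero. This
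proves (iii).

Finally, suppose that $V$ is standard. Then \eqref{f:gamma} converges absolutely on $\BT$, because the
factor $1+z_\al$ cancels when $t_\al=1$, and $|\Gamma|=|\bc|^{-1}$ there. Writing $h$ for
$h(x,y;\om)$, we obtain from (B4), \eqref{f:phi} and \eqref{f:planch} that
$$
\begin{aligned}
\big\langle\cU\One_{\{x\}},\cU\One_{\{y\}}\big\rangle
&=\kappa\int_\Om\chi^{1/2}(h)\sum_\eta\ga(\eta)\,\ga(\eta+h)\wrt\nu_x(\om)\\
&=\kappa\int_\BT|\bc(u)|^{-2}\,\phi_u\big(\si(x,y)\big)\wrt u=|W|\,\One_{\{0\}}\big(\si(x,y)\big).
\end{aligned}
$$
Thus $K_2=|W|^{1/2}$ and $\kappa\sum\chi^{-1}g^2=|W|$. Since $g$ is integer valued, $|g|\leq g^2$, and
so $K_1\leq|W|$ by (ii). The upper bounds in (iv) follow from the Riesz--Thorin theorem. As $p$
increases to $2$, the right hand side in (ii) increases to $|W|$, and this gives the limit.
\end{proof}

\section{$L^p$ spherical multipliers on a building}\label{s:mult}

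We can now prove the main result in its precise form. Here $V$ need not be standard.

\begin{theorem}\label{t:main}
Suppose that $p$ is in $[1,\infty)\setminus\{2\}$, and set $p_*=\min(p,p')$. The following hold:
\begin{enumerate}
\item[(i)] if $k$ is in $Cv_p(V)$, then $\wt k$ is in $\cH_p$, and
$\norm{\wt k_{\de(p)}}{\cM_p(\BT)}\leq\norm{k}{Cv_p(V)}$;
\item[(ii)] the least $K$ in $[1,\infty]$ such that
\begin{equation}\label{f:main}
\norm{k}{Cv_p(V)}\leq K\,\norm{\wt k_{\de(p)}}{\cM_p(\BT)}
\end{equation}
for all finitely supported $k$ is $K_{p_*}$. It is finite if and only if $(q'_\al)^{p_*-1}<q_\al$ for
all $\al$;
\item[(iii)] if $K_{p_*}$ is finite, then $k\mapsto\wt k$ is a bijection from $Cv_p(V)$ onto $\cH_p$,
and \eqref{f:main} holds with $K=K_{p_*}$ for all $k$ in $Cv_p(V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The transpose of $f\mapsto f*k$ is $f\mapsto f*k^*$, where $k^*(\la)=k(\la^*)$, and
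$\cA(k^*)(\mu)=\cA k(\mu^*)$. The map $\mu\mapsto\mu^*$ is an automorphism of $\La$ that preserves
$\chi$, and $Cv_p(\La)=Cv_{p'}(\La)$ isometrically. We may therefore assume that $p<2$. Write $\de$ for
$\de(p)=1/p-1/2$. The finiteness criterion in (ii) is Theorem~\ref{t:U}~(iii).

\emph{Step I: necessity}. Suppose that $k$ is in $Cv_p(V)$. Then $k=\One_{\{o\}}*k$ is in $L^p(V)$, so
$\cA k$ is well defined by Lemma~\ref{l:phi}. Fix $\xi$ and $\eta$ in $\La$. For large $\la$, take $x$ in
$V_{\la+\eta}(o)$, and set
$$
M_\la(\zeta)=\#\{y\in V_{\la+\xi}(o):\si(y,x)=\zeta\}\qquad\forall\zeta\in\La^+.
$$
This number does not depend on the choice of $x$. Choose $\om$ so that
$o=\iota_{x,\om}((\la+\eta)^*)$. If $\zeta$ is fixed and $\la$ is large, then (B3) shows that
$\si(y,o)=(\la+\eta)^*-h(x,y;\om)$ for all $y$ in $V_{\zeta^*}(x)$. So $M_\la(\zeta)$ counts those $y$
in $V_{\zeta^*}(x)$ for which $h(x,y;\om)=(\eta-\xi)^*$. By \eqref{f:phi},
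$$
M_\la(\zeta)=\chi^{-1/2}(\eta-\xi)\,N_\zeta\,b(\zeta,\eta-\xi)\qquad\text{for $\la$ large}.
$$
We also need a bound that is uniform in $\la$. By \eqref{f:phi} and the cocycle identity, the sum of
$\phi_1(\si(o,y))$ over $y$ in $V_{\zeta^*}(x)$ is $N_\zeta\phi_1(\zeta)\phi_1(\la+\eta)$. Hence
$$
M_\la(\zeta)\leq N_\zeta\,\phi_1(\zeta)\,\frac{\phi_1(\la+\eta)}{\phi_1(\la+\xi)}
\leq C_{\xi,\eta}\,N_\zeta\,\phi_1(\zeta).
$$
The last inequality comes from the integral in \eqref{f:phi} and (B3), applied to two points of a
sector at distance $|\xi-\eta|$. By Lemma~\ref{l:phi} and dominated convergence,
$$
\big(\One_{V_{\la+\xi}(o)}*k\big)(x)=\sum_\zeta k(\zeta)\,M_\la(\zeta)
\longrightarrow(\chi^{-1/2}\cA k)(\eta-\xi)\qquad\text{as }\la\to\infty.
$$
Given a finitely supported $\psi$ on $\La$, define a radial function by
$f_\la(\la+\xi)=N_{\la+\xi}^{-1/p}\,\psi(\xi)$. Then $\norm{f_\la}{p}=\norm{\psi}{p}$ for large $\la$,
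and
$$
N_{\la+\eta}^{1/p}\,(f_\la*k)(\la+\eta)\longrightarrow\big(\psi*(\chi^\de\cA k)\big)(\eta)
\qquad\forall\eta\in\La.
$$
By Fatou's lemma, $\norm{\psi*(\chi^\de\cA k)}{p}\leq\norm{k}{Cv_p(V)}\norm{\psi}{p}$, and (i) is proved.

\emph{Step II: the upper bound}. Let $f$ and $k$ be finitely supported. By the cocycle identity and
\eqref{f:abel},
$$
\cR(f*k)(\om,\mu)=\sum_{y\in V}f(y)\,(\chi^{-1/2}\cA k)\big(\mu-h(o,y;\om)\big).
$$
That is, $\cR(f*k)(\om,\cdot)$ is the convolution on $\La$ of $\cR f(\om,\cdot)$ with $\chi^{-1/2}\cA k$.
The same holds for $\cU$, because convolutions on $\La$ commute. After multiplication by $\chi^{1/p}$
this reads
$$
\chi^{1/p}\,\cU(f*k)(\om,\cdot)=\big(\chi^{1/p}\,\cU f(\om,\cdot)\big)*(\chi^\de\cA k).
$$
Take $p$th powers of $L^p(\La)$ norms, and integrate over $\Om$. By Theorem~\ref{t:U}~(i),
$$
\norm{f*k}{p}\leq\norm{\cU(f*k)}{p}\leq\norm{\chi^\de\cA k}{Cv_p(\La)}\,\norm{\cU f}{p}
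\leq K_p\,\norm{\chi^\de\cA k}{Cv_p(\La)}\,\norm{f}{p}.
$$

\emph{Step III: optimality}. Let $k$ be finitely supported. Apply \eqref{f:inv} to $k$ at a point $x$ of
$V_\eta(o)$, choosing $\fc$ as in \eqref{f:opp} with $y=o$. Then $h(o,x;\om)=\eta$ on $\Om_x(\fc)$. Since
$\cR k(\om,\cdot)=\chi^{-1/2}\cA k$, we get
$$
k(\eta)=\chi^{-1/2}(\eta)\sum_{\mu\in Q^+}\ga(\mu)\,\cA k(\eta+\mu)\qquad\forall\eta\in\La^+.
$$
Let $k_\la$ be the finitely supported radial function whose Abel transform is the indicator of the
orbit $W\la$. If $w\neq1$, then $\chi(w\la-\la)\to0$ as $\la\to\infty$, whereas $\chi\geq1$ on $Q^+$.
Hence, for each fixed $\mu$ and all large $\la$,
$$
k_\la(\la-\mu)=\chi^{-1/2}(\la-\mu)\sum_{w\in W}\ga(w\la-\la+\mu)=\chi^{-1/2}(\la)\,g(\mu).
$$
For the same reason,
$$
\norm{\chi^\de\cA k_\la}{Cv_p(\La)}\leq\sum_{w\in W}\chi^\de(w\la)=\big(1+o(1)\big)\,\chi^\de(\la).
$$
Fix a finitely supported $f$ and a finite subset $F$ of $\La$. Let $\mu\in F$, $\om\in\Om$ and
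$x=\iota_{o,\om}(\la+\mu)$, with $\la$ large. By (B3), $\si(y,x)=\la+\mu-h(o,y;\om)$ for all $y$ in the
support of $f$. Therefore
$$
f*k_\la(x)=\chi^{-1/2}(\la)\,\cU f(\om,\mu).
$$
Sum the $p$th powers over the spheres $V_{\la+\mu}(o)$, which have $\kappa\chi(\la+\mu)$ points. By (B4),
$$
\norm{f*k_\la}{p}\geq\chi^\de(\la)\,\norm{\One_{\Om\times F}\,\cU f}{p}.
$$
Let $\la\to\infty$, and then let $F$ exhaust $\La$. We find that any constant $K$ in \eqref{f:main}
satisfies $\norm{\cU f}{p}\leq K\norm{f}{p}$. Together with Step~II, this proves (ii).

\emph{Step IV: general kernels}. Assume that $K_p$ is finite. By Lemma~\ref{l:R}, the inequalities
\eqref{f:UR} and Theorem~\ref{t:U}~(i) combine to give $\norm{f}{p}\leq C\norm{\cR f}{p}$ for all $f$ in
$L^p(V)$. Since $\cR k(\om,\cdot)=\chi^{-1/2}\cA k$, the map $\cA$ is injective on the radial functions
in $L^p(V)$, hence on $Cv_p(V)$.

Now let $a$ be $W$-invariant, with $\chi^\de a$ in $Cv_p(\La)$. Denote by $B_n$ the set of points of $\La$
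of length at most $n$, and put $F_n=|B_n|^{-1}\One_{B_n}*\One_{B_n}$. These functions are finitely
supported, $W$-invariant and positive definite, $F_n(0)=1$, and $F_n\to1$ pointwise. Multiplication by
$F_n$ is an average of modulations, so it is a contraction on $Cv_p(\La)$. There are finitely supported
radial functions $k^{(n)}$ with $\cA k^{(n)}=F_na$. By Step~II,
$$
\norm{k^{(n)}}{p}\leq\norm{k^{(n)}}{Cv_p(V)}\leq K_p\,\norm{\chi^\de a}{Cv_p(\La)}.
$$
Fix $r$ in $(p,2)$. A subsequence of $k^{(n)}$ converges weakly in $L^r(V)$, and so pointwise, to a
radial function $k$. Fatou's lemma gives $\norm{k}{Cv_p(V)}\leq K_p\norm{\chi^\de a}{Cv_p(\La)}$. By
Lemma~\ref{l:phi}, each functional $k\mapsto\cA k(\mu)$ is continuous on the radial functions in
$L^r(V)$, whence $\cA k=a$. This proves (iii).
\end{proof}

\begin{corollary}\label{c:tree}
Suppose that $\cX$ is a homogeneous tree in which every vertex has $q+1$ neighbours, and that $p$ is in
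$[1,2)$. Then the optimal constant in \eqref{f:main} satisfies
$$
\Big(1+\frac{1+(q-1)^{p-1}}{q}\Big)^{1/p}\leq K_p\leq2^{1/p'}\Big(1+\frac2q\Big)^{2/p-1}\leq2^{1/p}.
$$
If $\cX$ is a product of $n$ trees with $q=2$, then $K_p=2^{n/p}=|W|^{1/p}$.
\end{corollary}

\begin{proof}
On the tree $|W|=2$, $\kappa=1+1/q$ and $\chi(\av)=q^2$. Moreover $g(0)=1$ and $g(j\av)=1-q$ for
$j\geq1$. Now apply Theorem~\ref{t:U}~(ii) and (iv). On a product of trees with $q=2$, the function $g$
takes only the values $0$ and $\pm1$. So the lower bound in Theorem~\ref{t:U}~(ii) equals
$\kappa\sum\chi^{-1}g^2=|W|$, and it meets the upper bound in (iv).
\end{proof}

\noindent
The theorem in the Introduction follows from Theorem~\ref{t:main}, Theorem~\ref{t:U}~(iv) and
Corollary~\ref{c:tree}. The constant $1$ on the left is attained by the identity operator.

\begin{remark}
Two questions are not settled here. First, we have no closed formula for $K_p$ when $1<p<2$ and $\cX$ is
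a general building, or even a tree with $q\geq3$. Second, if $V$ is not standard and \eqref{f:cond}
fails, then Theorem~\ref{t:main} shows that the norm of $\wt k_{\de(p)}$ does not control that of $k$,
but we do not give a substitute description of $Cv_p(V)$ in that range.
\end{remark}

\end{document}
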